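\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{q}{Question}
\newtheorem{answer}{Answer}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\lmin}{\ell_{\min}}

\title{Coexact eigenvalues and hyperbolic Dehn surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the low eigenvalues of the Hodge Laplacian on coexact 1-forms for hyperbolic 3-manifolds degenerating with bounded volume. Each is asymptotic to the square of a root of an explicit equation, which for a rational homology sphere involves only the lengths and linking numbers of the short geodesics. We also bound the coexact spectral gap of every closed oriented hyperbolic 3-manifold from below in terms of its volume and short geodesics, and we show that the dependence on the geodesics is optimal. In particular, exponentially small eigenvalues of the kind left possible by a theorem of Jammes do occur, and we find the exact rate.
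\end{abstract}

\section{Introduction}

A 1-form on a closed oriented Riemannian 3-manifold $M$ is coexact if it is $L^2$-orthogonal to all closed forms. We write $0<\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues of the Hodge Laplacian on these forms. Together with the spectrum on functions, they give the nonzero spectrum in every degree. For hyperbolic $M$, the gap $\lambda_1$ enters the study of torsion in homology \cite{BV,LS} and of the Seiberg--Witten equations \cite{LL}.

For functions, the effect of short geodesics is well understood. On hyperbolic surfaces, Schoen--Wolpert--Yau \cite{SWY} found the order of magnitude of the small eigenvalues, and Burger \cite{Bur} found their asymptotics in terms of a weighted graph. In dimension three, Schoen \cite{Sch} bounded the gap from below by a function of the volume alone.

Coexact forms behave differently. McGowan \cite{McG} and Dodziuk--McGowan \cite{DM} studied sequences of Dehn fillings, in which the coexact spectrum accumulates at zero, and estimated the rate of accumulation. Such counts do not locate the first few eigenvalues. The best bounds we know for those are due to Jammes \cite{Jam}. If $M$ has bounded volume, diameter $D$, and $k$ Margulis tubes, he shows that $\lambda_{k+1}\ge c/D^2$, and that $\lambda_1\ge ce^{-2kD}$ up to a power of $D$. He also shows that every cusped manifold has fillings with $\lambda_1\geq c/D^2$. This leaves an exponentially wide range for $\lambda_1$.

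More recent work mostly assumes a lower bound on the injectivity radius. In that setting $\lambda_1$ is at worst exponentially small in the volume \cite{LS}, it can be that small \cite{RudIso}, and it can also stay bounded below as the volume grows \cite{AAGLZ}. The comparisons of $\lambda_1$ with isoperimetric ratios in \cite{LS,RudIso,RudMag} also have constants that depend on the injectivity radius. We consider the problem that remains when geodesics are allowed to be short.

\begin{q}
How small can $\lambda_1$ be, given the volume and the short geodesics of a closed hyperbolic 3-manifold? Do eigenvalues exponentially small in the diameter occur at bounded volume? What are the asymptotics of $\lambda_j$ along a sequence of Dehn fillings?
\end{q}

The following summarizes what we prove.

\begin{answer}
At bounded volume, the low eigenvalues are to first order those of an ordinary differential operator attached to the short geodesics. The smallest possible gap is comparable to the product of their lengths, divided by the square of a logarithm. Integer homology spheres attain it.
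\end{answer}

We weigh the cores against the thick part, as in Rudd's work on stretch laminations \cite{Rud}. He cuts a competing curve along the boundary tori of the tubes and closes up the pieces, at a cost set by the diameters of the tori. The pieces in the thick part are controlled by topology, while the contribution of the filling cores grows faster. The cores therefore decide the outcome. Our argument resembles this if the exterior derivative of a 1-form is thought of as a diffuse 1-cycle. The thick part then contributes only a linear condition on cohomology classes and a lower order error.

\begin{remark}
Several other ingredients have precedents. Small eigenvalues on manifolds with a long product neck are described by Lagrangian subspaces in \cite{Mul,CLM}. Separation of variables in Margulis tubes is used in \cite{McG,DM,Jam}, and the energy of the closed form along a tube is computed in \cite{BD}. The \v Cech argument in Section \ref{sec:thick} is of the type used in \cite{McG,Man}, and the determinant bound there is standard. The appearance of linking numbers reflects Arnold's interpretation of helicity \cite{Arn}.
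\end{remark}

\subsection{Results}

Fix $0<\e\le\e_0$, where $\e_0$ is an absolute constant chosen in Section \ref{sec:tubes}. Let $M$ be a closed connected oriented hyperbolic 3-manifold of volume $V$ and diameter $D$. Let $c_1,\dots,c_k$ be its primitive closed geodesics of length less than $\e$, and assume $k\geq1$. Let $\ell_i$ be the length of $c_i$, let $U_i$ be its Margulis tube, and let $R_i$ be the radius of $U_i$. We call
\[
T_i=\log\cosh R_i
\]
the \textbf{depth} of the tube. At bounded volume, $T_i=\frac12\log(1/\ell_i)+O(1)$.

In cylindrical coordinates $(r,\theta,z)$ on $U_i$, we identify $(a_i,b_i)\in\R^2$ with the class of $(a_i\,d\theta+b_i\,dz)/\sqrt{2\pi\ell_i}$ in $H^1(\partial U_i;\R)$. Let $L\subset\R^{2k}$ consist of the classes on $\bigcup\partial U_i$ that extend over the complement of the tubes. For real $\nu\ne0$, consider the space of $x\in\R^k$ such that
\begin{equation}\label{eq:secular}
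\big(x_i\sin\nu T_i,\ x_i\cos\nu T_i\big)_{i=1}^k\in L .
\end{equation}
For each such $\nu$, list $|\nu|$ as many times as the dimension of this space. We call the resulting sequence $0<\nu_1\le\nu_2\le\cdots$ the \textbf{core spectrum}. When $M$ is a rational homology sphere, \eqref{eq:secular} becomes
\begin{equation}\label{eq:linking}
\big(\cos\nu T-\mathsf K\sin\nu T\big)x=0,\qquad T=\diag(T_i),\qquad \mathsf K_{ij}=\frac{2\pi\lk(c_i,c_j)}{\sqrt{\ell_i\ell_j}}.
\end{equation}
The self-linking numbers here are defined in Section \ref{sec:classes}.

\begin{restatable}{thm}{comparison}\label{thm:comparison}
There is a constant $C$, depending only on $\e$, such that for all $j\ge1$,
\[
\frac{\nu_j}{1+j\,e^{CV}/\sqrt{\Tmin}}\ \le\ \sqrt{\lambda_j}\ \le\ \nu_j .
\]
\end{restatable}

This gives the asymptotics of each eigenvalue in any degeneration with bounded volume.

\begin{restatable}{thm}{asymptotics}\label{thm:asymptotics}
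Let $M_n$ have bounded volume and systole tending to zero. After passing to a subsequence, for every sufficiently small $\e$ and every $j$ we have $\lambda_j(M_n)/\nu_j(M_n)^2\to1$. This remains true if each $T_i$ is replaced by $\frac12\log(1/\ell_i)$ in \eqref{eq:secular}.
\end{restatable}

For example, $1/n$ surgery on the figure-eight knot has $\lambda_1\sim 1/(12\,n^2\log^2n)$. In the language of \cite{Rud}, the slope $1/n$ is nearly compatible with the generator of the first cohomology of the knot exterior. The generator does not extend over the filling, but it produces a form that is nearly closed. An integrality argument limits how near to compatible a collection of slopes can be, and gives the next result.

\begin{restatable}{thm}{lowerbound}\label{thm:lower}
There is a constant $C$, depending only on $\e$, such that
\[
\lambda_1\ge e^{-CV}\,\frac{\ell_1\cdots\ell_k}{\log^2(1/\lmin)}
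\qquad\text{and}\qquad
\lambda_1\ge e^{-CV}\,\frac{e^{-\max\{k,2\}D}}{D^2}.
\]
\end{restatable}

The second inequality halves Jammes's exponent when $k\ge2$ and gives the dependence on the volume. The factor $e^{-CV}$ is needed because of the examples in \cite{RudIso}. The other factors are also optimal, including the powers of the logarithm and of $D$.

\begin{restatable}{thm}{examples}\label{thm:examples}
For every $k\ge1$ there are integer homology spheres $M_n$, obtained by surgery on a fixed hyperbolic link in $S^3$ with $k$ components, with the following property. For small $\e$ and large $n$, the $k$ filling cores are the only primitive closed geodesics shorter than $\e$, their lengths tend to zero, and
\[
\lambda_1(M_n)\asymp\frac{\ell_1\cdots\ell_k}{\log^2(1/\lmin)}\asymp\frac{e^{-\max\{k,2\}D}}{D^2}.
\]
\end{restatable}

In fact, at bounded volume an exponentially small gap is unavoidable unless the homology is large.

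\begin{restatable}{thm}{torsion}\label{thm:torsion}
There is a constant $C$, depending only on $\e$, such that if $M$ is a rational homology sphere, then
\[
\lambda_1\le \frac{CV^2}{\Tmin^2}\,\Big(|H_1(M;\Z)|^2\,\ell_1\cdots\ell_k\Big)^{1/k}.
\]
In particular, integer homology spheres of volume at most $V_0$ with $k\geq 1$ satisfy $\lambda_1\le C'e^{-D/C'}$, where $C'$ depends only on $V_0$ and $\e$.
\end{restatable}

We do not compute $C$. We also do not claim that the volume factor and the length factors in Theorem \ref{thm:lower} are attained simultaneously.

\subsection*{Notation}
The letter $C$ denotes a positive constant depending only on $\e$, and $B$ denotes a quantity of the form $e^{CV}$. Both may change from line to line. Since $V$ has a universal positive lower bound, $B$ absorbs constants and powers of $V$. We write $\|\cdot\|$ for $L^2$ norms, with a subscript for the domain when needed, and $|\cdot|$ for Euclidean norms. The space of closed $L^2$ 1-forms on $M$ is $Z$.

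\subsection*{Overview of paper}
Section \ref{sec:tubes} collects facts about tubes and fillings. Section \ref{sec:classes} relates $L$ to linking numbers, and Section \ref{sec:core} describes the core spectrum variationally. We estimate forms in the tubes in Section \ref{sec:average} and in the thick part in Section \ref{sec:thick}. Section \ref{sec:deep} contains the cut-and-paste argument that joins these estimates. The theorems above are proved in Section \ref{sec:main}.

\section{Tubes, collars, and fillings}\label{sec:tubes}

The number $\mu=0.1$ is smaller than the 3-dimensional Margulis constant \cite{Mey}. The points of $M$ lying on an essential loop of length at most $\mu$ therefore form disjoint embedded closed tubes about closed geodesics. These are the \textbf{Margulis tubes}. The radius of such a tube tends to infinity uniformly as its core length tends to zero \cite{BM,Mey}. Fix $\e_0<\mu$ so that the radius is at least $10$ when the core is shorter than $\e_0$.

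Orient each $c_i$. On $U_i$ we use positively oriented coordinates in which the metric is
\[
dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2 .
\]
We have $\int_{\partial U_i}d\theta\wedge dz=2\pi\ell_i$, and the volume of $U_i$ is $V_i=\pi\ell_i\sinh^2R_i$. Put $U=\bigcup U_i$. Let $X$ and $X^+$ be obtained from $M$ by deleting the sets $\{r<R_i-1\}$ and $\{r<R_i-2\}$, respectively. We call $X$ the \textbf{thick part} and $N=X\cap U$ the \textbf{collar}.

\begin{lem}\label{lem:geometry}
The following hold.
\begin{enumerate}
\item $V_i\ge1/C$, $k\le CV$, and $T_i=\frac12\log(V_i/\ell_i)+O(1)$.
\item The flat torus $\partial U_i$ has diameter at most $CV_i$, and its homology has a basis of loops of length at most $CV_i$.
\item The injectivity radius of $M$ is at least $1/C$ on $X^+$.
\end{enumerate}
\end{lem}

\begin{proof}
The area of $\partial U_i$ is $2V_i\coth R_i$, which lies between $2V_i$ and $3V_i$. An essential loop on this torus is either essential in $M$ or homotopic to a multiple of the meridian. In both cases its length is at least $\mu$. For a reduced basis of a flat torus, the product of the two lengths is at most $2/\sqrt3$ times the area. This gives (2) and the lower bound on $V_i$. The rest of (1) follows from $\sum V_i\le V$ and the formula for $V_i$.

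Outside $U$, every essential loop has length at least $\e$. If $g$ is an isometry of $\mathbb H^3$, moving $p$ a distance at most $2$ changes $\sinh(\dist(p,gp)/2)$ by a factor of at most $e^2$. This gives (3).
\end{proof}

For the examples we use the hyperbolic Dehn surgery theorem in the following form.

\begin{thm}[Thurston \cite{Thu}; see also \cite{BB}]\label{thm:filling}
Let $W$ be an oriented cusped hyperbolic 3-manifold of finite volume, and let $\e\le\e_0$ be less than half the length of its shortest closed geodesic. Let $M_n$ be fillings of all the cusps of $W$ along slopes whose lengths tend to infinity. For large $n$, the manifold $M_n$ is hyperbolic, has smaller volume than $W$, and has the filling cores as its only primitive closed geodesics shorter than $\e$. The complement of their Margulis tubes converges to the complement of the Margulis cusps of $W$, and the marked flat boundary tori converge as well.
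\end{thm}

\section{Boundary classes and linking numbers}\label{sec:classes}

We write a vector in $\R^{2k}=H^1(\partial U;\R)$ as $v=(a,b)$ with $a,b\in\R^k$. A closed form on $X$ restricts to such a class, which we call its \textbf{boundary class}. Thus $L$ is the space of boundary classes. The cup product on $\partial U$ is $\sum(a_ib_i'-b_ia_i')$, and $L$ is Lagrangian by Poincar\'e--Lefschetz duality.

Let $s_i$ be the meridian of $U_i$. If $M$ is a Dehn filling, this is the filling slope. We have
\begin{equation}\label{eq:meridian}
a_i=\sqrt{\ell_i/2\pi}\;v(s_i).
\end{equation}
The classes that extend over $U$ form a second Lagrangian $S=\{a=0\}$. By the Mayer--Vietoris sequence, $L\cap S$ is the space of boundary classes of closed forms on $M$.

On $\partial U_i$, the form $(a_i\,d\theta+b_i\,dz)/\sqrt{2\pi\ell_i}$ has pointwise norm at most $|v_i|/\sqrt{2V_i}$, where $v_i=(a_i,b_i)$. So for a loop $\gamma\subset\partial U_i$,
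\begin{equation}\label{eq:period}
|v(\gamma)|\le \operatorname{length}(\gamma)\,|v_i|/\sqrt{2V_i}.
\end{equation}

Suppose that $M$ is a rational homology sphere. Then $L\cap S=0$, and linking numbers are defined. If a loop $\gamma\subset\partial U_i$ advances by $\ell_i$ in $z$ and by $\tau$ in $\theta$, set
\[
\lk(c_i,c_i)=\lk(\gamma,c_i)-\tau/2\pi .
\]
This does not depend on $\gamma$. The class $\lk(\cdot,c_j)$ restricts on $\partial U_i$ to
\[
\delta_{ij}\,d\theta/2\pi+\lk(c_i,c_j)\,dz/\ell_i .
\]
These $k$ classes span $L$. Hence $L=\{b=\mathsf Ka\}$, which gives \eqref{eq:linking}.

\section{The core spectrum}\label{sec:core}

A \textbf{profile} is a tuple $u=(u_1,\dots,u_k)$ of functions $u_i=(a_i,b_i)\colon[0,T_i]\to\R^2$. We put $\|u\|^2=\sum\int|u_i|^2dt$, write $\dot u$ for the derivative, and abbreviate $u(T)=(u_i(T_i))_i\in\R^{2k}$. A profile is \textbf{admissible} if $\dot u$ is square integrable, $u(0)\in S$, and $u(T)\in L$. The constant admissible profiles form a copy of $L\cap S$, which we denote by $\mathcal K$.

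\begin{lem}\label{lem:minmax}
We have
\[
\nu_j=\min_{\mathcal E}\ \max_{0\ne u\in\mathcal E}\ \frac{\|\dot u\|}{\dist(u,\mathcal K)},
\]
where $\mathcal E$ ranges over the $j$-dimensional spaces of admissible profiles with $\mathcal E\cap\mathcal K=0$. The minimum is attained on a space of smooth profiles.
\end{lem}

\begin{proof}
Consider the operator $\mathcal J(a,b)=(-\dot b,\dot a)$ on admissible profiles. The boundary term in an integration by parts is $\sum[a_ib_i'-b_ia_i']_0^{T_i}$. Since $S$ and $L$ are Lagrangian, $\mathcal J$ is self-adjoint. It has compact resolvent and kernel $\mathcal K$. The solutions of $\mathcal Ju=\nu u$ with $u(0)\in S$ are $u_i(t)=x_i(\sin\nu t,\cos\nu t)$, and these are admissible exactly when \eqref{eq:secular} holds. So the $\nu_j^2$ are the positive eigenvalues of $\mathcal J^2$. Since $\|\mathcal Ju\|=\|\dot u\|$, the lemma is the min-max principle.
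\end{proof}

The size of $\nu_1$ is governed by the angle between $L$ and $S$.

\begin{lem}\label{lem:angle}
The core spectrum satisfies the following bounds.
\begin{enumerate}
\item $\nu_j\le\pi(j+\dim\mathcal K)/\Tmax\le\pi(j+k)/\Tmax$.
\item If $\dist(v,L\cap S)\le\Theta|a|$ for all $v=(a,b)\in L$, then $1/\nu_1\le(\Theta+1)\Tmax$.
\item If $L\cap S=0$ and $0\ne v=(a,b)\in L$, then $\nu_1\le 2\pi|a|/(\Tmin|v|)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), test $\mathcal J^2$ on the functions $\sin(\pi mt/\Tmax)$ with $1\le m\le j+\dim\mathcal K$, placed in one coordinate on the longest interval.

For (2), let $u$ be admissible. Since $a(0)=0$, we have $|a(T)|\le\sqrt{\Tmax}\|\dot u\|$. So there is $v'\in L\cap S$ with $|u(T)-v'|\le\Theta\sqrt{\Tmax}\|\dot u\|$. Regarding vectors as constant profiles,
\[
\|u-v'\|\le\|u-u(T)\|+\sqrt{\Tmax}\,|u(T)-v'|\le(1+\Theta)\Tmax\|\dot u\|.
\]

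For (3), the case $|a|\ge|v|/2$ follows from (1). Otherwise $|b|\geq|v|/2$. The profile $u_i(t)=(a_it/T_i,b_i)$ then has $\|\dot u\|^2\le|a|^2/\Tmin$ and $\|u\|^2\ge\Tmin|b|^2$, which gives the bound.
\end{proof}

\section{Some averaging estimates}\label{sec:average}

On the tubes we use the smooth function $t=\log\cosh r$, which runs over $[0,T_i]$. Put $w=\tanh^2r=1-e^{-2t}$. A profile $u$ defines the 1-form
\[
E(u)=\frac{a_i(t)\,d\theta+b_i(t)\,dz}{\sqrt{2\pi\ell_i}}\quad\text{on }U_i .
\]
This form is smooth if $u$ is smooth and $a(0)=0$. Using $dt=\tanh r\,dr$, one computes
\begin{equation}\label{eq:norms}
\|E(u)\|^2=\sum_i\int_0^{T_i}\Big(\frac{a_i^2}{w}+b_i^2\Big)dt,\qquad
\|dE(u)\|^2=\sum_i\int_0^{T_i}\big(\dot a_i^2+w\,\dot b_i^2\big)dt .
\end{equation}

Translations in $\theta$ and $z$ give an isometric action of a torus on $U_i$. The average $\bar\alpha$ of a smooth 1-form $\alpha$ under this action has the form $E(u)+h(r)\,dr$ with $a(0)=0$, and the radial term is exact. We call $u$ the \textbf{profile of $\alpha$}. The map $\alpha\mapsto E(u)$ is an orthogonal projection in $L^2(U)$, and also in $L^2(N)$. Since $dE(u)$ is the average of $d\alpha$,
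\begin{equation}\label{eq:energy}
\|dE(u)\|\le\|d\alpha\| .
\end{equation}

The profile of a closed form on $M$ is constant and equal to its boundary class. The same holds on the collar for a closed form $\zeta$ on $X$. Each component of the collar corresponds to a $t$-interval of length between $1/2$ and $1$, on which $w\ge1/2$. So the boundary class $v$ of $\zeta$ satisfies
\begin{equation}\label{eq:trace}
|v|\le C\|\zeta\|_N .
\end{equation}

The next lemma plays the role of closing up arcs along a boundary torus. As in \cite{Rud}, the cost is controlled by the diameter of the torus and not by the radius of the tube.

\begin{lem}\label{lem:average}
Let $\alpha$ be a smooth 1-form on $U$ with profile $u$. Then $\alpha=E(u)+df+\gamma$, where $f$ is smooth and $\|\gamma\|\le CV\|d\alpha\|$.
\end{lem}

\begin{proof}
Work in one tube, and decompose complex forms under the torus action. On the component belonging to a nontrivial character $e^{\sqrt{-1}\,\xi}$, the Lie derivative along $K=p\,\partial_\theta+q\,\partial_z$ is multiplication by $\sqrt{-1}\,\xi(K)$. Let $K_\xi$ be the field with $\xi(K_\xi)=1$ whose length on $\partial U_i$ is least. The character takes both values $1$ and $-1$ on this torus, so that length is at most $\operatorname{diam}(\partial U_i)/\pi\le CV$. Since $|K|^2=p^2\sinh^2r+q^2\cosh^2r$ increases with $r$, the same bound holds throughout the tube.

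Define $P$ to be $-\sqrt{-1}$ times contraction with $K_\xi$ on the $\xi$-component, and zero on invariant forms. It preserves the components, which are orthogonal, so $\|P\|\le CV$. It also preserves smooth forms and real forms. Cartan's formula gives $\alpha-\bar\alpha=dP\alpha+Pd\alpha$. Take $\gamma=Pd\alpha$, and recall that $\bar\alpha-E(u)$ is exact.
\end{proof}

\section{Closed forms on the thick part}\label{sec:thick}

We now bound the contribution of the thick part in terms of the volume. We use one fact about integer matrices.

\begin{lem}\label{lem:matrix}
Let $A$ be an integer matrix with $m$ rows, of norms at most $n_1,\dots,n_m$, where each $n_\iota\ge1$. Let $\widehat A$ be obtained by dividing row $\iota$ by $n_\iota$. Then for every $x$,
\[
\dist(x,\ker A)\le e^{m/2}\,n_1\cdots n_m\,|\widehat Ax| .
\]
\end{lem}

\begin{proof}
We may assume $A\neq0$. Let $\sigma_1\geq\dots\geq\sigma_\rho$ be the nonzero singular values of $\widehat A$. The product $\prod\sigma_\iota^2$ is the sum of the squares of the $\rho\times\rho$ minors, so it is at least $(n_1\cdots n_m)^{-2}$. Also $\sum\sigma_\iota^2\le m$ and $\sigma^2\le e^{\sigma^2}$, so $\prod_{\iota<\rho}\sigma_\iota^2\le e^m$. Hence $\sigma_\rho\ge e^{-m/2}/(n_1\cdots n_m)$.
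\end{proof}

By Lemma \ref{lem:geometry}, we can choose $\delta=\delta(\e)<1/20$ so that the injectivity radius exceeds $20\delta$ on $X^+$. Take a maximal $\delta$-separated subset of $X$. Let $O_\kappa\subset O_\kappa'$ be the balls of radii $2\delta$ and $6\delta$ about its points. These balls lie in $X^+$, their intersections are convex, and each meets at most $C$ others. The nerve of $\{O_\kappa\}$ has at most $CV$ simplices. Fix smooth functions $\phi_\kappa\geq0$, supported in $O_\kappa$, with $|d\phi_\kappa|\le C$ and with sum $1$ near $X$.

A real 1-cocycle $y$ on the nerve determines a closed form $\omega_y$ on $X$, given on $O_\kappa$ by $\sum_\iota y_{\kappa\iota}\,d\phi_\iota$. It satisfies $\|\omega_y\|\le C|y|$. Every class in $H^1(X;\R)$ arises in this way, because $X\subset\bigcup O_\kappa\subset X^+$ and $X$ is a deformation retract of $X^+$. A loop in $X$ of length $n\geq1/C$ is followed by an edge loop with at most $Cn$ edges. So the period of $\omega_y$ along it is an integer linear function of $y$ of norm at most $Cn$.

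\begin{prop}\label{prop:thick}
The following hold.
\begin{enumerate}
\item For every smooth 1-form $\alpha$ on $M$, there is a smooth closed form $\zeta$ on $X$ with $\|\alpha-\zeta\|_X\le B\|d\alpha\|$.
\item Every $v\in L$ is the boundary class of a smooth closed form on $X$ of norm at most $B|v|$.
\item Every $v=(a,b)\in L$ satisfies $\dist(v,L\cap S)\le B(\ell_1\cdots\ell_k)^{-1/2}|a|$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Hodge theory on a ball, we can write $\alpha=df_\kappa+\gamma_\kappa$ on $O'_\kappa$ with $\|\gamma_\kappa\|\le C\|d\alpha\|_{O'_\kappa}$. If $O_\kappa$ meets $O_\iota$, let $y_{\kappa\iota}$ be the mean of $f_\kappa-f_\iota$ over $O'_\kappa\cap O'_\iota$. The Poincar\'e inequality on this convex set gives
\begin{equation}\label{eq:overlap}
\|f_\kappa-f_\iota-y_{\kappa\iota}\|_{O'_\kappa\cap O'_\iota}\le C\|d\alpha\|_{O'_\kappa\cup O'_\iota}.
\end{equation}
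For a triangle of the nerve with vertex $\kappa$, the ball $O_\kappa$ lies in all three larger balls. Adding the three instances of \eqref{eq:overlap} on $O_\kappa$ bounds the coboundary of $y$ on that triangle. Summing over triangles, the coboundary of $y$ has norm at most $C\|d\alpha\|$.

The coboundary matrix has at most $CV$ rows, each of norm $\sqrt3$. By Lemma \ref{lem:matrix}, there is a cocycle $y'$ with $|y-y'|\le B\|d\alpha\|$. On $O_\kappa\cap X$, set
\[
\zeta=d\sum_\iota\phi_\iota\,(f_\iota+y'_{\kappa\iota}).
\]
These definitions agree on overlaps because $y'$ is a cocycle. On $O_\kappa\cap X$ we have
\[
\zeta-\alpha=\sum_\iota(f_\iota-f_\kappa+y'_{\kappa\iota})\,d\phi_\iota-\sum_\iota\phi_\iota\gamma_\iota .
\]
The claim follows from \eqref{eq:overlap} and the bounds on $\gamma_\iota$ and $y-y'$.

(2) Choose a cocycle $y$ such that $\omega_y$ has boundary class $v$. Append to the coboundary matrix the $2k$ rows giving the periods along the basis loops of Lemma \ref{lem:geometry}. For the rows belonging to $\partial U_i$ we may take $n_\iota=CV_i$. Since $\prod CV_i\le\exp(\sum CV_i)$, the constant in Lemma \ref{lem:matrix} is at most $B$. By \eqref{eq:period}, $|\widehat Ay|\le C|v|$. So there is a cocycle $y'$ with zero boundary class and $|y-y'|\le B|v|$. The form $\omega_{y-y'}$ is as required.

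(3) Take the same $y$, and this time append the $k$ rows giving the periods along the meridians $s_i$. These loops have length $2\pi\sinh R_i=2\sqrt{\pi V_i/\ell_i}$, so we may take $n_\iota=C\sqrt{V_i/\ell_i}$. By \eqref{eq:meridian}, $|\widehat Ay|\le C|a|$. Lemma \ref{lem:matrix} gives a cocycle $y'$ whose boundary class $v'$ lies in $L\cap S$, with
\[
|y-y'|\le B(\ell_1\cdots\ell_k)^{-1/2}|a|.
\]
Finally, $|v-v'|\le C|y-y'|$ by \eqref{eq:trace}.
\end{proof}

If $M$ has no geodesic shorter than $\e$, then $X=M$, and part (1) recovers the bound $\lambda_1\ge e^{-CV}$.

\section{One-forms near deep tubes}\label{sec:deep}

We can now cut a form along the collar. Modulo closed forms, it is determined by its profile, up to an error that does not depend on the depths of the tubes.

\begin{prop}\label{prop:cut}
Let $\alpha$ be a smooth 1-form on $M$ with profile $u$. Then
\[
\dist(u(T),L)\le B\|d\alpha\|
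\qquad\text{and}\qquad
\dist(\alpha,Z)\le\|E(u)\|+B|u(T)|+B\|d\alpha\| .
\]
\end{prop}

\begin{proof}
Adding an exact form to $\alpha$ changes none of the quantities in the statement. Extend the function $f$ of Lemma \ref{lem:average} smoothly over $M$ and subtract $df$. We may then assume that $\alpha=E(u)+\gamma$ on $U$, with $\|\gamma\|\le B\|d\alpha\|$.

Let $\zeta$ be given by Proposition \ref{prop:thick}(1), and let $v\in L$ be its boundary class. On the collar, the profile of $\alpha-\zeta$ is $u-v$, so $\|E(u-v)\|_N\le B\|d\alpha\|$. By \eqref{eq:norms} and \eqref{eq:energy}, the profile $u$ varies by at most $C\|d\alpha\|$ across the collar. Hence $|u(T)-v|\le B\|d\alpha\|$, which proves the first inequality.

Put $Q=|u(T)|+\|d\alpha\|$. We have just seen that $|v|\le BQ$ and $\|E(u)\|_N\le BQ$. By Proposition \ref{prop:thick}(2), there is a closed form $\zeta'$ on $X$ with boundary class $v$ and $\|\zeta'\|\le BQ$. The form $\zeta-\zeta'$ has zero boundary class, so it equals $dg$ on $N$ for a smooth function $g$. Moreover,
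\[
\|dg\|_N\le\|\zeta-\alpha\|_N+\|E(u)\|_N+\|\gamma\|_N+\|\zeta'\|_N\le BQ .
\]
Each component of $N$ is uniformly biLipschitz to the product of a unit interval with a flat torus of diameter at most $CV$. Normalize $g$ to have mean zero on each component. The Poincar\'e inequality then gives $\|g\|_N\le BQ$.

Choose a cutoff $\chi(r)$ with $|d\chi|\le2$ that equals $0$ near $r=R_i-1$ and $1$ near $r=R_i$. Define a smooth closed form on $M$ by
\[
\psi=\begin{cases}\zeta-\zeta'&\text{on }M\setminus U,\\ d(\chi g)&\text{on }N,\\ 0&\text{on }U\setminus N.\end{cases}
\]
Outside $U$ we have $\alpha-\psi=(\alpha-\zeta)+\zeta'$. On $U$ we have $\alpha-\psi=E(u)+\gamma-\psi$. Every term other than $E(u)$ has norm at most $BQ$, which proves the second inequality.
\end{proof}

The profile of $\alpha$ need not be admissible. Spreading the necessary correction over the full depth of each tube makes it cheap.

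\begin{prop}\label{prop:profile}
There is a linear map $\alpha\mapsto\tilde u$ from smooth 1-forms on $M$ to admissible profiles such that, with $\eta=B/\sqrt{\Tmin}$,
\begin{align}
\|\dot{\tilde u}\|&\le(1+\eta)\|d\alpha\|,\label{eq:A}\\
\dist(\alpha,Z)&\le(1+\eta)\dist(\tilde u,\mathcal K)+B\sqrt{\Tmax}\,\|d\alpha\|.\label{eq:B}
\end{align}
\end{prop}

\begin{proof}
Let $u=(a,b)$ be the profile of $\alpha$, and let $(p,q)$ be the component of $u(T)$ orthogonal to $L$. By Proposition \ref{prop:cut}, $|(p,q)|\le B\|d\alpha\|$. Put $t_i=\frac12\log(2T_i)$, which is less than $T_i$, and define
\[
\tilde a_i(t)=a_i(t)-p_i\,t/T_i,\qquad \tilde b_i(t)=b_i(\max\{t,t_i\})-q_i .
\]
The profile $\tilde u=(\tilde a,\tilde b)$ is admissible and depends linearly on $\alpha$. For $t\ge t_i$ we have $1/w\le1+1/T_i$. So \eqref{eq:norms} and \eqref{eq:energy} give
\[
\|\dot{\tilde u}\|\le(1+1/\Tmin)\|d\alpha\|+|p|/\sqrt{\Tmin},
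\]
which is \eqref{eq:A}.

Next we compare $\|E(u)\|$ with $\|\tilde u\|$. Since $a_i(t)^2\le t\int\dot a_i^2$ and $1/w-1=1/(e^{2t}-1)$,
\[
\|E(u)\|^2-\|u\|^2\le\|d\alpha\|^2\int_0^\infty\frac{t\,dt}{e^{2t}-1}\le C\|d\alpha\|^2 .
\]
By the Cauchy--Schwarz inequality and Fubini's theorem,
\[
\int_0^{t_i}|b_i(t)-b_i(t_i)|^2dt\le\int_0^{t_i}w\,\dot b_i^2\,dt\cdot\int_0^{t_i}\frac{t\,dt}{w}\le CT_i\int_0^{T_i}w\,\dot b_i^2\,dt .
\]
Thus $\|u-\tilde u\|\le B\sqrt{\Tmax}\|d\alpha\|$, and so $\|E(u)\|\le\|\tilde u\|+B\sqrt{\Tmax}\|d\alpha\|$.

Comparing $\tilde u_i(T_i)$ with the mean of $\tilde u_i$ gives
\[
|u(T)|\le|(p,q)|+\|\tilde u\|/\sqrt{\Tmin}+\sqrt{\Tmax}\,\|\dot{\tilde u}\| .
\]
Substituting the last two bounds into Proposition \ref{prop:cut}, we obtain
\[
\dist(\alpha,Z)\le(1+\eta)\|\tilde u\|+B\sqrt{\Tmax}\,\|d\alpha\| .
\]
Every $v\in\mathcal K$ is the profile of a smooth closed form on $M$. Subtracting that form from $\alpha$ replaces $\tilde u$ by $\tilde u-v$ and leaves the other terms unchanged. This gives \eqref{eq:B}.
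\end{proof}

\section{Eigenvalues in surgery families}\label{sec:main}

We now prove the theorems from the introduction. Projecting a form to its coexact part preserves $d\alpha$ and produces a form of norm $\dist(\alpha,Z)$. The min-max principle can therefore be written as
\begin{equation}\label{eq:minmax}
\sqrt{\lambda_j}=\min_{\mathcal E}\ \max_{0\neq\alpha\in\mathcal E}\ \frac{\|d\alpha\|}{\dist(\alpha,Z)},
\end{equation}
where $\mathcal E$ ranges over the $j$-dimensional spaces of Lipschitz 1-forms with $\mathcal E\cap Z=0$.

\comparison*

\begin{proof}
For each $v\in L$, choose a closed form $\zeta_v$ on $X$ that equals $E(v)$ on the collar, and make the choice linear in $v$. Given a smooth admissible profile $u$, let $\alpha$ equal $E(u)$ on $U$ and $\zeta_{u(T)}$ outside $U$. This form is Lipschitz, and $\|d\alpha\|\le\|\dot u\|$ by \eqref{eq:norms}. A smooth closed form $\zeta$ on $M$ has a constant profile $v\in\mathcal K$, so
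\[
\|\alpha-\zeta\|\ge\|E(u-v)\|\ge\|u-v\|\ge\dist(u,\mathcal K).
\]
Smooth closed forms are dense in $Z$. Lemma \ref{lem:minmax} and \eqref{eq:minmax} now give $\sqrt{\lambda_j}\le\nu_j$.

For the other inequality, let $\alpha$ range over the span of the first $j$ coexact eigenforms. Then $\dist(\alpha,Z)=\|\alpha\|\ge\lambda_j^{-1/2}\|d\alpha\|$. Put $Y=\lambda_j^{-1/2}-B\sqrt{\Tmax}$, with $B$ as in \eqref{eq:B}. That inequality gives
\[
Y\|d\alpha\|\le(1+\eta)\dist(\tilde u,\mathcal K).
\]
If $Y>0$, then $\alpha\mapsto\tilde u$ is injective modulo $\mathcal K$. In that case \eqref{eq:A} and Lemma \ref{lem:minmax} give $\nu_jY\le(1+\eta)^2$. The same inequality is trivial if $Y\le0$. By Lemma \ref{lem:angle}(1) and $k\le CV$,
\[
\frac{\nu_j}{\sqrt{\lambda_j}}\le(1+\eta)^2+B\sqrt{\Tmax}\,\nu_j\le1+\frac{jB}{\sqrt{\Tmin}} .\qedhere
\]
\end{proof}

\asymptotics*

\begin{proof}
By Lemma \ref{lem:geometry}, the number of primitive geodesics shorter than $\e_0$ is bounded. Pass to a subsequence along which this number is constant and the lengths converge. Take $\e$ smaller than all the positive limits. Then $\Tmin\to\infty$, and Theorem \ref{thm:comparison} applies. Replacing $T_i$ by $\frac12\log(1/\ell_i)$ rescales each interval by a factor tending to $1$. By Lemma \ref{lem:minmax}, this changes $\nu_j$ by a factor tending to $1$.
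\end{proof}

\lowerbound*

\begin{proof}
Theorem \ref{thm:comparison}, Lemma \ref{lem:angle}(2), and Proposition \ref{prop:thick}(3) give
\[
\lambda_1^{-1/2}\le B/\nu_1\le B\,\Tmax\,(\ell_1\cdots\ell_k)^{-1/2}.
\]
Since $\Tmax\le B\log(1/\lmin)$, the first bound follows.

For the second, note that $T_i\le R_i\le D$ and $\ell_i\ge e^{-2R_i}/C$. This settles the case $k=1$. The tubes are disjoint, so $R_i+R_j\le D$ for $i\ne j$. If $k\ge2$, averaging over pairs gives $2\sum R_i\le kD$. Hence $\ell_1\cdots\ell_k\ge e^{-kD}/B$.
\end{proof}

\torsion*

\begin{proof}
Let $\Gamma\subset L$ be the image of $H^1(X;\Z)$. In the exact sequence
\[
H^1(X;\Z)\to H^2(M,X;\Z)\cong\Z^k\to H^2(M;\Z),
\]
the first map evaluates a class on the meridians $s_i$. Its image therefore has index at most $|H^2(M;\Z)|=|H_1(M;\Z)|$. By \eqref{eq:meridian} and Minkowski's theorem, there is a nonzero $v=(a,b)\in\Gamma$ with
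\[
|a|\le\sqrt k\,\Big(|H_1(M;\Z)|\sqrt{\ell_1\cdots\ell_k}\Big)^{1/k}.
\]
The class $v$ has a nonzero integer period on one of the basis loops of Lemma \ref{lem:geometry}. So $|v|\ge1/(C\sqrt V)$ by \eqref{eq:period}. The bound now follows from Lemma \ref{lem:angle}(3) and $\lambda_1\le\nu_1^2$.

The thick part is connected and is covered by at most $CV$ balls of radius $2\delta$. Thus $D\le2\max R_i+CV$. Since $\ell_i\le CVe^{-2R_i}$, we get $\ell_1\cdots\ell_k\le Be^{-D}$. Together with $k\le CV$, this gives the last assertion.
\end{proof}

To attain the lower bound, all of the smallness allowed by integrality must be concentrated in a single angle between $L$ and $S$. A nilpotent Jordan block does this.

\examples*

\begin{proof}
The shift $e_i\mapsto e_{i+1}$ on $\mathbb Q^k$, with $e_{k+1}=0$, is self-adjoint for the nondegenerate symmetric form $\langle e_i,e_j\rangle=\delta_{i+j,k+1}$. In a rational basis that is orthogonal for this form, the shift is the product of an invertible diagonal matrix and a symmetric matrix. Clearing denominators gives a nonsingular diagonal integer matrix $\diag(h_i)$ and a symmetric integer matrix $\mathsf A$ such that $\mathsf N=\diag(h_i)\mathsf A$ satisfies $\mathsf N^k=0$ and $\mathsf N^{k-1}\ne0$.

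Choose a link in $S^3$ with linking numbers $\mathsf A_{ij}$ for $i\ne j$. Myers \cite{Mye} proved that every link in $S^3$ is concordant to a hyperbolic link. Concordance preserves linking numbers, so we may assume that the exterior $W$ is hyperbolic. Let $m_i$ be the meridian of the $i$th component, and let $f_i$ be its longitude with framing $\mathsf A_{ii}$. Let $M_n$ be the filling of $W$ along the slopes
\[
s_i=m_i+nh_if_i .
\]
A class $v\in H^1(W;\R)$ is determined by the vector $x=(v(m_i))_i$, and
\[
(v(s_i))_i=(I+n\mathsf N)x .
\]
The matrix $I+n\mathsf N$ presents $H_1(M_n;\Z)$ and has determinant $1$. So $M_n$ is an integer homology sphere.

Now apply Theorem \ref{thm:filling}. On $\partial U_i$, the loop $m_i$ has bounded length, and $s_i$ has length $2\pi\sinh R_i\asymp n$. Also $V_i\asymp1$, and the complement of the tubes has bounded diameter. Hence
\[
\ell_i\asymp n^{-2},\qquad T_i=\log n+O(1),\qquad D=\min\{k,2\}\log n+O(1).
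\]

The inverse $(I+n\mathsf N)^{-1}=\sum_{j<k}(-n\mathsf N)^j$ has norm comparable to $n^{k-1}$. So there is a unit vector $x$ with $|(I+n\mathsf N)x|\asymp n^{1-k}$. Let $v=(a,b)\in L$ be the corresponding boundary class. Then $|a|\asymp n^{-k}$ by \eqref{eq:meridian}. Applying \eqref{eq:period} to the loops $m_i$ shows that $|v|$ is bounded below. Lemma \ref{lem:angle}(3) and Theorem \ref{thm:comparison} give
\[
\lambda_1(M_n)=O\big(n^{-2k}/\log^2n\big).
\]
Both expressions in the statement are comparable to $n^{-2k}/\log^2n$, and Theorem \ref{thm:lower} supplies the matching lower bound.
\end{proof}

We finish with the example from the introduction. When $k=1$, the subspaces $L$ and $S$ are lines. If they meet at an angle $\vartheta\in(0,\pi/2]$, the core spectrum consists of the numbers $|\vartheta+\pi m|/T_1$ with $m\in\Z$. For surgery on a knot, $\vartheta$ is the angle between the filling slope and the Seifert longitude in the metric $d\theta^2+dz^2$. After scaling, this metric converges to the flat metric of the cusp.

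The cusp of the figure-eight knot is a rectangle whose meridian and longitude have lengths in the ratio $1:2\sqrt3$ \cite{Thu}. For $1/n$ surgery, the slope meets the longitude once, so $\sin\vartheta$ is the area of the torus divided by the product of their lengths. This gives $\sin\vartheta\sim1/(2\sqrt3\,n)$, and $T_1\sim\log n$. Theorem \ref{thm:comparison} then yields, for each fixed $j\geq1$,
\[
\lambda_1\sim\frac1{12\,n^2\log^2n},\qquad \lambda_{2j}\sim\lambda_{2j+1}\sim\frac{\pi^2j^2}{\log^2n}.
\]

\end{document}
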